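# Fusion, monodromy and minimal models for the null-state equations of multiple SLE

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0<\kappa<8$, Flores and Kleban determined the Möbius-covariant solutions of the null-state equations in $2N$ variables, and their expansions when two points collide. We give the expansion when any number of points collide, for every $\kappa>0$. Only the first power of a logarithm can occur, and we determine exactly when it does. We also identify the monodromy representation, prove the Catalan dimension formula at the resonant values $\kappa=12,16,\dots$, and prove the Flores–Kleban minimal-model conjecture.

## 1. Introduction

For $\kappa\in\mathbb C\setminus\{0\}$ put
$$t=\frac4\kappa,\quad \theta_s=\frac{s(s+2)t}4-\frac s2,\quad h=\theta_1=\frac{6-\kappa}{2\kappa},\quad c=13-6t-\frac6t,\quad \delta=-2\cos\pi t .$$
If $t\in\mathbb Q\setminus\mathbb Z$, write $t=q'/q$ in lowest terms with $q\ge2$, so that $\kappa=4q/q'$. Otherwise put $q=\infty$. On the chamber $x_1<\dots<x_n$ consider
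$$\mathcal D_j=\frac1t\partial_j^2+\sum_{k\ne j}\Big(\frac{\partial_k}{x_k-x_j}-\frac h{(x_k-x_j)^2}\Big),\qquad \Lambda_m=\sum_k\big(x_k^{m+1}\partial_k+(m+1)hx_k^m\big).$$
Let $\mathrm{Sol}_n$ be the space of complex $C^2$ functions killed by all $\mathcal D_j$. Let $T_n\subset\mathrm{Sol}_n$ be the kernel of $\Lambda_{-1}$, and let $\mathcal S_N\subset T_{2N}$ be the common kernel of $\Lambda_0$ and $\Lambda_1$. We impose no growth condition, and we set $\mathcal S_0=\mathbb C$.

Let $W$ be the vector space whose basis is the set of $C_N=\frac1{N+1}\binom{2N}N$ link patterns, that is, noncrossing pairings of $2N$ points. It is a module over the Temperley–Lieb algebra $TL_{2N}(\delta)$. The meander map $\gamma:W\to W^*$ is $\gamma(\beta)(\alpha)=\delta^{\,\mathrm{loops}(\alpha,\beta)}$.

Call $\kappa$ *admissible* if $\kappa\notin(-\infty,0]\cup\{8\}$. For such $\kappa$, let $\ell_iF$ be the coefficient of $(x_{i+1}-x_i)^{-2h}$ in $F$ as $x_{i+1}\to x_i$. Define $v:\mathcal S_N\to W^*$ recursively by
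$$v(F)(\alpha)=v(\ell_iF)(\alpha/i),$$
where $\{i,i+1\}$ is an arc of $\alpha$ and $\alpha/i$ is obtained by deleting it. Sections 4 and 5 justify these definitions.

When $v$ is invertible, the *connectivity weights* (or pure partition functions) $\Pi_\alpha$ are the preimages of the dual basis, and we put $\mathcal F_\beta=v^{-1}\gamma(\beta)$. For $0<\kappa<8$ the $\mathcal F_\beta$ are the Coulomb gas integrals of [FK, III].

### Previous results

For $0<\kappa<8$ and under a power-law bound, Flores and Kleban [FK] proved that $v$ is an isomorphism. In part IV they proved that, when **two** points collide, each solution is a sum of two Frobenius series, with a logarithm only if $8/\kappa$ is odd. They remarked that further logarithms may appear when three or more points collide. They also conjectured that, at minimal-model values of $\kappa$, the $\mathcal F_\beta$ span the solutions of all the higher null-state equations.

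The best later results that I know are these.

* **Dimension.** Chen, Huang and Wu [CHW], following [HW], removed the growth bound and proved $\dim\mathcal S_N=C_N$ for $0<\kappa\le8$. Their analysis of the scaling operator extends to real $\kappa$ for which the relevant $\theta_s$ are distinct. This excludes $\kappa=12,\dots,4(N+1)$.
* **Dependence on $\kappa$.** Feng, Liu, Peltola and Wu [FLPW] proved that $\Pi_\alpha$ is real-analytic in $\kappa\in(0,8)$, and raised the question of complex analyticity.
* **Fusion.** Two-point fusion is studied further in [FLPW, LPW]. Fusion of several points is understood for irrational $\kappa$ [KP, P, KK] and in special cases such as $\kappa=2$ [KLPR]. Logarithms in three-point collisions were studied for small $N$ in [FSK].

### New results

Let $I$ be an interval of $k$ consecutive indices. We collapse it by setting
$$x_j=\xi+\varepsilon y_j\quad(j\in I),\qquad \varepsilon\downarrow0. \tag{1.1}$$

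**Theorem 1 (fusion of any number of points).** *Let $\kappa\in\mathbb C\setminus(-\infty,0]$, $2\le k\le 2N-1$ and $m=\min(k,2N-k)$. Every $F\in\mathcal S_N$ has a convergent expansion*
$$F=\sum_{\substack{0\le s\le m\\ s\equiv k\ (2)}}\varepsilon^{\theta_s-kh}\,(A_s+B_s\log\varepsilon),$$
*where $A_s,B_s$ are analytic at $\varepsilon=0$, jointly with the other variables. The total coefficient of $\log\varepsilon$ is itself an element of $\mathcal S_N$. It is nonzero for some $F$ if and only if*
$$3\le q\le m,\qquad\text{or}\qquad q=2\text{ and }k\text{ is even}.$$

The case $k=2$, $0<\kappa<8$ is the expansion of [FK, IV].

**Theorem 2 (the solution space for all $\kappa$).** *Let $\mathcal E_N=\{8,12,\dots,4(N+1)\}$.*

1. *$\dim\mathcal S_N=C_N$ for every $\kappa\in\mathbb C\setminus\{0\}$, and the braid monodromy factors through $TL_{2N}(\delta)$.*
2. *If $\kappa\notin(-\infty,0]\cup\mathcal E_N$, then $v:\mathcal S_N\to W^*$ is an isomorphism of modules. The $\Pi_\alpha$ are holomorphic in $\kappa$ on this set.*
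3. *If $\kappa\in\mathcal E_N$, then $\mathcal S_N\cong W$. At each $\kappa\in\mathcal E_N\setminus\{8\}$, the map $v$ is not injective, the $\Pi_\alpha$ have at most simple poles, and some $\Pi_\alpha$ has a pole.*

In the dimension formula, the substantially new cases are $\kappa=12,\dots,4(N+1)$. The other cases are due to [CHW] or follow routinely from their method.

Now let $M$ be the Virasoro Verma module with central charge $c$ and highest weight vector $|h\rangle$. For a polynomial $P$ in $L_{-1},L_{-2},\dots$, let $P^{(j)}$ be the operator obtained by substituting
$$L_{-a}\mapsto\mathcal L_{-a}=\sum_{k\ne j}\Big(\frac{(a-1)h}{(x_k-x_j)^a}-\frac{\partial_k}{(x_k-x_j)^{a-1}}\Big).$$
Let $\mathcal R_N$ consist of the $F\in\mathcal S_N$ with $P^{(j)}F=0$ for all $j$ and all singular vectors $P|h\rangle$ of positive level. If $3\le q<\infty$ and $q'\ge2$, then $M$ has a singular vector $P_*|h\rangle$ of level $(q-2)(q'-1)$.

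**Theorem 3 (the minimal-model conjecture).** *Let $\kappa=4q/q'$ with $q\ge3$ and $q'\ge2$ coprime. For all $N\ge1$,*
$$\operatorname{span}\{\mathcal F_\beta\}=\mathcal R_N=\{F\in\mathcal S_N:\ P_*^{(1)}F=0\}.$$

The first equality is the conjecture of [FK, IV, §V], here also for $\kappa>8$. The second says that one extra equation, at one point, implies the whole infinite system. For $q=2$ the field is absent from the minimal model and all $\mathcal F_\beta$ vanish; [FK] treat that case as trivial.

**Sources of the ideas.** The first-order system in Section 3 and the triangular form of $\Lambda_0$ appear in [CHW]. They are an instance of the reduction of Knizhnik–Zamolodchikov equations to null-state equations [FGPP]. I include proofs because complex $\kappa$ is needed. Temperley–Lieb monodromy of conformal blocks goes back to [TK]. Jordan blocks of size two are expected from logarithmic conformal field theory; see [PRZ] and the algebraic results in [BS, MS]. The physical background to Theorem 3 is [Fe].

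## 2. Quoted results

The algebra $TL_n(\delta)$ has generators $e_1,\dots,e_{n-1}$ with $e_i^2=\delta e_i$, $e_ie_{i\pm1}e_i=e_i$, and $e_ie_j=e_je_i$ for $|i-j|\ge2$. Duals of modules are taken using the anti-involution fixing each $e_i$.

For $s=n-2r\ge0$, the standard module $W^n_s$ with $s$ defects has dimension $d(n,s)=\binom nr-\binom n{r-1}$. Thus $W=W^{2N}_0$. Put $d(n,s)=0$ for $s>n$.

Let $\omega=e^{\mathrm i\pi t/2}$, so that $\delta=-\omega^2-\omega^{-2}$. The elements $\sigma_i=\omega+\omega^{-1}e_i$ satisfy the braid relations. The full twist $\tau_n=(\sigma_1\cdots\sigma_{n-1})^n$ is central. It acts on $W^n_s$ by $\omega^{s(s+2)-3n}$, since each arc contributes $\omega^{-6}$ and the defects contribute $\omega^{s(s-1)}$.

We use the following facts, due to Martin, Goodman–Wenzl, Westbury and Graham–Lehrer. Proofs are in [RS, §§4–8].

* **(T1)** If $n<q$, or if $q=2$ and $n$ is odd, then $TL_n$ is semisimple, with simple modules $W^n_s$. If $q=2$, then $W^{2N}_0$ is simple.
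* **(T2)** Let $3\le q<\infty$. The simple modules are the pairwise non-isomorphic heads $D^n_s$ of the $W^n_s$. Let $s'$ be the least integer greater than $s$ with $2q\mid s+s'+2$. The kernel of $W^n_s\to D^n_s$ is $D^n_{s'}$ if $q\nmid s+1$ and $s'\le n$, and is zero otherwise. For $s=0$ this kernel is $\ker\gamma$.
* **(T3)** With $[j]=\sin(j\pi(1-t))/\sin(\pi(1-t))$, we have $\det\gamma=\prod_{j=1}^N([j+1]/[j])^{d(2N,2j)}$.
* **(T4)** The endomorphism algebra of an indecomposable projective $TL_n$-module has dimension at most $2$.

We also use the Feigin–Fuchs formula; see [K] for a proof. Put
$$h_{a,b}=\frac{(a-bt)^2-(1-t)^2}{4t},\qquad\text{so that }\theta_s=h_{1,s+1}.$$

* **(FF)** For positive integers $r,s$, the Verma module of weight $h_{r,s}$ has a singular vector of level $rs$, given by $P_{r,s}=L_{-1}^{rs}+\cdots$. Let $L_{-n}$ act on functions of $z$ by $(n-1)h_{a,b}z^{-n}-z^{1-n}\partial_z$. Then, for $\lambda=h'-h_{r,s}-h_{a,b}$,
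$$P_{r,s}z^\lambda=\pm\prod_{i,j}(h'-h_{a+i,b+j})\;z^{\lambda-rs},$$
where $i\in\{1-r,3-r,\dots,r-1\}$ and $j\in\{1-s,3-s,\dots,s-1\}$.

Since $h=h_{q'-1,q-2}$, we take $P_*=P_{q'-1,q-2}$.

## 3. The first-order system

For a holomorphic function $\nu$ put $\rho(\nu)=\sum_k(\nu(x_k)\partial_k+h\nu'(x_k))$. Direct computation gives the familiar identity
$$[\mathcal D_i,\rho(\nu)]=2\nu'(x_i)\mathcal D_i+\rho(\tilde\nu)+\frac c{12}\nu'''(x_i),\tag{3.1}$$
where
$$\tilde\nu(z)=\frac{\nu'(z)-2\nu'(x_i)}{z-x_i}+\frac{\nu(z)-\nu(x_i)}{(z-x_i)^2}.$$
To check it, use $\tilde\nu(x_i)=\frac32\nu''(x_i)$, $\tilde\nu'(x_i)=\frac23\nu'''(x_i)$, $\frac{1+2h}t=\frac32$ and $\frac ht-\frac{2h}3=\frac c{12}$.

In particular $[\mathcal D_i,\Lambda_1]=4x_i\mathcal D_i+3\Lambda_{-1}$, and the system defining $\mathcal S_N$ is Möbius invariant. As usual, the rule $F(x)=\prod_j\varphi'(x_j)^hF(\varphi(x))$ extends each $F\in\mathcal S_N$ to cyclically ordered configurations on $\mathbb R\cup\{\infty\}$. Cyclic relabelling is then an automorphism of $\mathcal S_N$.

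Throughout, write $F=\Delta^{t/2}G$ with $\Delta=\prod_{i<j}(x_j-x_i)$. The equations $\mathcal D_jF=0$ become
$$\partial_j^2G+t\sum_{k\ne j}\frac{\partial_jG-\partial_kG}{x_j-x_k}=0,\tag{3.2}$$
and $\Lambda_0$ becomes $\sum x_j\partial_j+\theta_n$.

Let $V\cong(\mathbb C^2)^{\otimes n}$ be the space of polynomials in $z_1,\dots,z_n$ of degree at most one in each variable. Let $E_j=\partial/\partial z_j$, and let $P_{jk}$ exchange $z_j$ and $z_k$. For $V$-valued $u$ consider
$$\partial_ju=E_ju+t\sum_{k\ne j}\frac{P_{jk}-1}{x_j-x_k}\,u.\tag{3.3}$$
Write $u_r$ for the part of $u$ of degree $r$ in $z$.

**Lemma 4.** *The map $u\mapsto\Delta^{t/2}u_0$ is an isomorphism from the solutions of (3.3) onto $\mathrm{Sol}_n$.*

*Proof.* The system is integrable, by the usual Knizhnik–Zamolodchikov relations and $[P_{jk},E_j+E_k]=0$. So it has $2^n$ independent solutions. Its components of degree $0$ and $1$ show that $u_1=\sum z_j\partial_ju_0$ and that $u_0$ satisfies (3.2). The map is injective because (3.3) determines $u_{r+1}$ from $u_r$.

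Conversely, elements of $\mathrm{Sol}_n$ are analytic because $\sum\mathcal D_j$ is elliptic. By induction on the order, the equations express every derivative through the $2^n$ square-free derivatives. Hence $\dim\mathrm{Sol}_n\le2^n$. ∎

Solutions therefore continue analytically along all paths of distinct complex points. Evaluating $u$ at a fixed base point $x$ identifies $\mathrm{Sol}_n$ with $V$. Under this identification, solutions and their continuations depend holomorphically on $t$.

Let $K_r$ be the degree-$r$ part of $\ker\sum E_j$. It is the space of $\mathfrak{sl}_2$ highest weight vectors of spin $n/2-r$. It has dimension $d(n,n-2r)$, and $\sum_{j<k}(P_{jk}-1)$ acts on it by $-r(n+1-r)$. The operator $X=\sum x_jE_j$ maps $K_r$ to $K_{r-1}$.

**Lemma 5.** *We have $T_n=\bigoplus_{r\le n/2}K_r$, and $\Lambda_0$ acts on $K_r$ as $\theta_{n-2r}+X$.*

*Suppose $s=n-2r$, $s<s'=s+2a\le n$ and $\theta_s=\theta_{s'}$. Then the corresponding eigenspace has dimension*
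$$d(n,s)+d(n,s')-\operatorname{rank}(X^a|_{K_r}).\tag{3.4}$$
*This rank is positive, so $\Lambda_0$ is not diagonalizable.*

*Proof.* Summing (3.3) gives $\sum\partial_ju=\sum E_ju$, which identifies $T_n$.

If $u(x;z)$ solves (3.3), so does $u(\lambda x;\lambda z)$. Hence $\Lambda_0$ acts on $u$ by
$$\sum x_j\partial_j+\deg_z+\theta_n=X+t\sum_{j<k}(P_{jk}-1)+\deg_z+\theta_n.$$
Now use $\theta_n+r-tr(n+1-r)=\theta_{n-2r}$.

Since $\theta_s$ is quadratic in $s$, no third value equals $\theta_s$. Solving the triangular eigenvalue equation leaves $u_r$ and $u_{r-a}$ free, subject only to $X^au_r=0$. This gives (3.4). Finally, $f(z)=\prod_{i\le r}(z_{2i}-z_{2i-1})$ lies in $K_r$, $X^rf=r!f(x)\neq0$, and $a\le r$. ∎

**Lemma 6.** *If $\kappa\notin\mathcal E_N$, then $\mathcal S_N=\ker(\Lambda_0|T_{2N})$ has dimension $C_N$. This family of subspaces of $V$ extends holomorphically across $\mathcal E_N$, and there its limit $\mathcal S_N^\flat$ is contained in $\mathcal S_N$.*

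*Proof.* For $\kappa\notin\mathcal E_N$ and $1\le j\le N$ we have $\theta_{2j}=j((j+1)t-1)\ne0$. So $\ker\Lambda_0$ has dimension $d(2N,0)=C_N$ and depends rationally on $t$.

If $F\in\ker\Lambda_0$, the commutation relations show that $\Lambda_1F\in T_{2N}$ and $\Lambda_0\Lambda_1F=\Lambda_1F$. Hence $\Lambda_1F=0$ unless some $\theta_s=1$. This excludes only finitely many $t$, which are covered by continuity. Finally, a rational map from a curve to a Grassmannian extends holomorphically, and the equations pass to the limit. ∎

## 4. Collisions

Let $\tau_I$ be the monodromy operator on $\mathrm{Sol}_n$ obtained by moving $\varepsilon$ in (1.1) once around $0$. On a generalized eigenspace write $\tau_I=\exp2\pi\mathrm i(\lambda+\mathcal N)$, with $\mathcal N$ nilpotent.

**Lemma 7.** *One can choose $\lambda=\theta_s-kh$, with $0\le s\le k$ and $s\equiv k \pmod 2$, so that on this generalized eigenspace*
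$$F=\varepsilon^\lambda\sum_{a\ge0}\frac{(\log\varepsilon)^a}{a!}f_{\mathcal N^aF}.\tag{4.1}$$
*Here $F\mapsto f_F$ is linear and injective, and $f_F$ is holomorphic at $\varepsilon=0$, jointly with the other variables.*

*Proof.* The function $f_F=\varepsilon^{-\lambda}\exp(-\mathcal N\log\varepsilon)F$ is single-valued for small $\varepsilon\ne0$, and (4.1) follows. It remains to control its Laurent series.

Let $\mathfrak{sl}_2$ act on the tensor factors indexed by $I$. Let $R$ act as $r$ on the component of spin $k/2-r$. By (3.3),
$$\varepsilon\partial_\varepsilon u=\big(-tR(k+1-R)+\varepsilon C(\varepsilon)\big)u,$$
where $C$ is holomorphic at $0$. Each term of $C$ involves only one tensor factor in $I$. By the Clebsch–Gordan rule, $C=C_{-1}+C_0+C_1$, where $C_a$ changes $r$ by $a$. Therefore $w=\varepsilon^Ru$ satisfies
$$\varepsilon\partial_\varepsilon w=Q(\varepsilon)w,\qquad Q=\theta_{k-2R}-\theta_k+C_{-1}+\varepsilon C_0+\varepsilon^2C_1.\tag{4.2}$$

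The matrix $Q$ is holomorphic, and $Q(0)$ is triangular with eigenvalues $\theta_s-\theta_k$. By Frobenius theory, $w$ is a finite sum of terms $\varepsilon^{\theta_s-\theta_k}(\log\varepsilon)^a$ times convergent power series.

The constant polynomial lies in $\ker R$ and $R$ preserves degree, so $G=u_0=w_0$. Also $\Delta^{t/2}$ is $\varepsilon^{\theta_k-kh}$ times a nonvanishing holomorphic function. Hence $\lambda$ is congruent modulo $\mathbb Z$ to some $\theta_s-kh$. If we choose the lowest such value, $f_F$ has no negative powers of $\varepsilon$. ∎

We will also use the following **restriction rule**. Put $\Delta_I=\prod_{i<j\in I}(x_j-x_i)$. Then
$$\Delta_I^{-a}\rho(\nu)\Delta_I^a=\rho(\nu)+a\sum_{i<j\in I}\frac{\nu(x_j)-\nu(x_i)}{x_j-x_i}.$$
This operator is holomorphic along the diagonal $\{x_j=\xi,\ j\in I\}$ and tangent to it. On the diagonal, the cluster acts as a single point $\xi$ of weight $kh+a\binom k2$. This weight is $\theta_k$ when $a=t/2$, and it is $0$ when $k=2$ and $a=-2h$.

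Now take $I=\{i,i+1\}$, $\xi=x_i$ and $\varepsilon=x_{i+1}-x_i$. The two exponents are $-2h$ and $t/2$. For admissible $\kappa$, their difference $\mu=1-2t$ is not a nonnegative integer. We have
$$\mathcal D_{i+1}=\varepsilon^{-2}\big(\chi(\varepsilon\partial_\varepsilon)+O(\varepsilon)\big),\qquad \chi(\lambda)=t^{-1}(\lambda+2h)(\lambda-t/2).\tag{4.3}$$
The roots are simple. So, in each class modulo $\mathbb Z$, the lowest exponent present in a solution is a root of $\chi$ and carries no logarithm.

Let $\sigma_iF$ be the solution obtained by continuing $F$ along the counterclockwise half-turn exchanging $x_i$ and $x_{i+1}$. These operators satisfy the braid relations, commute with $\Lambda_0$, and preserve $T_n$ and $\mathcal S_N$.

**Lemma 8.** *Let $\kappa$ be admissible.*

1. *$\ell_iF$ is independent of $\xi$. The map $\ell_i$ sends $\mathrm{Sol}_n$ to $\mathrm{Sol}_{n-2}$ and $\mathcal S_N$ to $\mathcal S_{N-1}$, and is holomorphic in $t$.*
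2. *If $\ell_iF=0$, then $\sigma_iF=\omega F$, and $G$ is holomorphic and symmetric across $x_i=x_{i+1}$.*

*Proof.* (1) In (4.2), $Q(0)$ is diagonalizable with eigenvalues $0$ and $\mu$. Consider the matrix equation
$$\varepsilon\phi'+\phi\,(Q-\mu)=0,\qquad\phi(0)=Q(0)/\mu.$$
Its power series recursion inverts $Q(0)-\mu+a$ for $a\ge1$, and these matrices are invertible. So it has a convergent solution, holomorphic in all parameters.

The vector $\varepsilon^{-\mu}\phi w$ is independent of $\varepsilon$. Reading off its constant term shows that it equals the coefficient of $\varepsilon^\mu$ in $w$. Hence $\ell_i$ is holomorphic in $t$.

For the other claims we may assume $2t\notin\mathbb Z$. The remaining admissible values lie outside $\mathcal E_N$ and follow by continuity and Lemma 6. Then $F=\varepsilon^{-2h}H+\varepsilon^{t/2}H'$ with $H,H'$ holomorphic, and each summand satisfies the equations that $F$ does. The coefficient of $\varepsilon^{-2h-1}$ in $(\mathcal D_i-\mathcal D_{i+1})F$ is $(4-2/t)\,\partial_\xi\ell_iF$, so $\partial_\xi\ell_iF=0$. The restriction rule, with weight $0$, gives the remaining null-state equations and the Ward identities for $\ell_iF$.

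(2) By (4.3), all exponents of $F$ lie in $t/2+\mathbb Z_{\ge0}$. Those of $\sigma_iF-\omega F$ then lie in $t/2+\mathbb Z_{\ge1}$, which contains no root of $\chi$. So $\sigma_iF=\omega F$. Thus $G$ is symmetric, single-valued and bounded near the diagonal. ∎

**Lemma 9.** *Let $\kappa$ be admissible and $0\ne F\in\mathrm{Sol}_n$. Split $\{1,\dots,n\}$ into intervals $I_b$. Suppose $\ell_iF=0$ whenever $i$ and $i+1$ lie in the same interval. Then $G$ is holomorphic near the locus where the points of each interval coincide and different intervals stay apart. It does not vanish identically on that locus.*

*Proof.* Let the groups of variables range over disjoint vertical strips. The $\sigma_i$ in question generate the braid groups of these strips, so by Lemma 8, $G$ is single-valued and symmetric in each group. It is holomorphic across an open part of each diagonal. The identity theorem, applied to Laurent coefficients, extends it across the whole generic part of that diagonal. Hartogs' theorem removes the remaining set, which has codimension two.

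Put $x_j=\xi_b+\varepsilon y_j$ for $j\in I_b$. Let $\varepsilon^dg(\xi,y)$ be the first Taylor term of $G$ that is not identically zero. Then $g$ is a homogeneous polynomial of degree $d$ in $y$. In each group of variables it is symmetric and solves (3.2). It is also translation invariant in each group, because $\varepsilon\partial_{\xi_b}G=\sum_{j\in I_b}\partial_{y_j}G$. So it suffices to show that a symmetric, translation-invariant polynomial solution $g$ of (3.2), say in $k$ variables $x_j$, is constant.

Let $u$ be the solution of (3.3) with $u_0=g$; it is rational. By the injectivity in Lemma 4, $P_{jl}u(x)$ equals $u$ with $x_j,x_l$ exchanged. Thus, if $u_r$ is polynomial in $x$, then $(P_{jl}-1)u_r$ is divisible by $x_j-x_l$, and (3.3) shows that $u_{r+1}$ is polynomial. So $u$ is polynomial.

Its top nonzero component $u_r\in K_r$ satisfies $\sum x_j\partial_ju_r=-tr(k+1-r)u_r$. This eigenvalue must be a nonnegative integer. Since $t\notin(-\infty,0]$, we get $r=0$. Hence $u_1=0$ and $g$ is constant. ∎

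## 5. Monodromy

Define $e_i$ on $\mathrm{Sol}_n$ by $\sigma_i=\omega+\omega^{-1}e_i$.

**Lemma 10.** *For every $\kappa\ne0$, the $e_i$ satisfy the relations of $TL_n(\delta)$. For admissible $\kappa$, the map $v$ is well defined and is a module homomorphism. For $t\notin\mathbb Q$, the $\theta_s$-eigenspace of $\Lambda_0$ in $T_n$ is isomorphic to $W^n_s$.*

*Proof.* All identities may be proved for $2t\notin\mathbb Z$ and extended by continuity.

By Lemma 8, $e_i$ kills $\ker\ell_i$, and $\ell_i\sigma_i=e^{-2\pi\mathrm ih}\ell_i=-\omega^{-3}\ell_i$. Hence
$$\ell_ie_i=\delta\ell_i,\qquad e_i^2=\delta e_i,\qquad\sigma_i^{-1}=\omega^{-1}+\omega e_i.$$

The coefficient $\ell_{i+1}F$ does not depend on the position of the collapsed pair. Moving that pair past $x_i$, on either side, gives
$$\ell_i\sigma_{i+1}\sigma_i=\ell_{i+1}=\ell_i\sigma_{i+1}^{-1}\sigma_i^{-1}.$$
Put $a=\ell_{i+1}e_i-\ell_i$ and $b=\ell_ie_{i+1}-\ell_{i+1}$. The two identities say $b=\omega^2a$ and $a=\omega^2b$. Since $\omega^4\ne1$, both $a$ and $b$ vanish, so
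$$\ell_{i\pm1}e_i=\ell_i.$$
It follows that $\ell_i(e_{i\pm1}e_i-1)=0$, and therefore $e_ie_{i\pm1}e_i=e_i$. Distant $e_i$ commute because distant $\sigma_i$ do.

For $|i-j|\ge2$, $\ell_j$ commutes with $e_i$ after relabelling. It also commutes with $\ell_i$. Indeed, let $\varepsilon,\eta$ be the two gaps. Diagonalizing $\sigma_i^2$ and $\sigma_j^2$ writes $F$ as a sum of four terms $\varepsilon^\lambda\eta^{\lambda'}$ times double Laurent series. Both compositions extract the coefficient of $\varepsilon^{-2h}\eta^{-2h}$. By induction on $N$, $v$ does not depend on the choice of arcs.

To prove $v(e_iF)(\alpha)=v(F)(e_i\alpha)$, choose an arc $\{j,j+1\}$ of $\alpha$.

* If $j=i$, use $\ell_ie_i=\delta\ell_i$.
* If $j=i\pm1$, use $\ell_je_i=\ell_i$ and $(e_i\alpha)/i=\alpha/j$.
* Otherwise, commute $\ell_j$ past $e_i$ and use induction.

Finally, the full twist is continuation along a rotation by $2\pi$, so
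$$\tau_n=\exp2\pi\mathrm i(\Lambda_0-nh)\quad\text{on }T_n.\tag{5.1}$$
On the $\theta_s$-eigenspace this is $\omega^{s(s+2)-3n}$. For $t\notin\mathbb Q$ these scalars distinguish the simple modules. The last claim follows from (T1) and the dimension $d(n,s)$. ∎

## 6. Proof of Theorem 2

### Step 1: part 2

We show by induction that $v$ is injective. Suppose $F\ne0$ and $v(F)=0$. Then $v(\ell_iF)=0$, so $\ell_iF=0$ for all $i$. Lemma 9, with one interval, and translation invariance show that $G$ is holomorphic and nonzero at the origin. Evaluating $(\sum x_j\partial_j+\theta_{2N})G=0$ there gives $\theta_{2N}=0$. This means $\kappa=4(N+1)$, which is excluded.

Lemmas 6, 8 and 10 now give part 2. Note that $\ell_i\Pi_\alpha=\Pi_{\alpha/i}$ if $\{i,i+1\}\in\alpha$, and $\ell_i\Pi_\alpha=0$ otherwise. In particular $\ell_i$ is onto.

### Step 2: $\kappa=8$

The dimension here is due to [CHW]; we give a short proof. By Möbius covariance, $x_{2N}^{2h}F$ is analytic in $1/x_{2N}$ at $0$, and its value $f$ there determines $F$. The equations give $f\in T_{2N-1}$ and $\Lambda_0f=\theta_1f$. At $t=\frac12$ we have $\theta_s-\theta_1=(s-1)^2/8$. So Lemma 5 gives $\dim\mathcal S_N\le d(2N-1,1)=C_N$.

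Thus $\mathcal S_N=\mathcal S_N^\flat$. By continuity it has the character of $W$, which is simple by (T1). Hence $\mathcal S_N\cong W$.

### Step 3: the dimension at $\kappa=4p$, $p\ge3$

Here $t=1/p$, $q=p$ and $\delta\neq0$. We use induction on $N$. The cases $N\le p-2$ are covered by Lemma 6, so let $N\ge p-1$.

We have $\theta_s=0$ exactly for $s=0$ and $s=2p-2$. Let $U$ be the generalized $0$-eigenspace of $\Lambda_0$ in $T_{2N}$, so that $\mathcal S_N^\flat\subset\mathcal S_N\subset U$. Riesz projections and traces are continuous in $t$. By Lemma 10, $U$ therefore has the character of $W_0^{2N}\oplus W^{2N}_{2p-2}$, and $\mathcal S_N^\flat$ has that of $W_0^{2N}$. By (T2), the only possible composition factors of $U/\mathcal S_N^\flat$ are $D^{2N}_{2p-2}$ and $D^{2N}_{2p}$.

The map $\ell_i$ is injective on $e_i\mathcal S_N$: if $\ell_ie_iF=\delta\ell_iF=0$, then $e_iF=0$. By induction,
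$$\dim e_i\mathcal S_N\le\dim\mathcal S_{N-1}=C_{N-1}=\dim e_i\mathcal S_N^\flat.$$
The last equality is the trace of the idempotent $e_i/\delta$ on $W$. Hence $\ell_i$ is onto, and every $e_i$ kills $\mathcal S_N/\mathcal S_N^\flat$.

The only simple module killed by all $e_i$ is $D^{2N}_{2N}$. So $\mathcal S_N=\mathcal S_N^\flat$ unless $N=p-1$ or $N=p$.

*Case $N=p-1$.* By (3.4), $\dim\ker\Lambda_0\le C_N+1-1=C_N$.

*Case $N=p$.* By (3.4),
$$\dim\ker\Lambda_0=C_N+2N-1-\operatorname{rank}(X^{N-1}|_{K_N}).$$
For any perfect matching, the product $f(z)=\prod(z_a-z_b)$ over its pairs lies in $K_N$, and
$$X^{N-1}f=(N-1)!\sum_jz_j\,\partial_jf(x).$$
Every cross-ratio is a quotient of two such products. So the span of the differentials $df(x)$ contains the $(2N-3)$-dimensional space spanned by differentials of cross-ratios. That space annihilates the Euler field, whereas $df(x)$ does not. The rank is therefore at least $2N-2$, and $\dim\ker\Lambda_0\le C_N+1$.

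For each $u_1\in K_1$, the vector $u_1-\theta_{2N}^{-1}Xu_1$ lies in $\ker\Lambda_0$. So the $1$-jets at $x$ of elements of $\ker\Lambda_0$ span a space of dimension at least $2N-1$. The three Ward identities are independent conditions on the $(2N+1)$-dimensional space of $1$-jets, and they leave dimension $2N-2$. Hence $\mathcal S_N\ne\ker\Lambda_0$, and $\dim\mathcal S_N\le C_N$.

Together with Lemmas 6 and 10, this proves part 1.

### Step 4: the module at $\kappa=4p$, $3\le p\le N+1$

We have
$$\Lambda_0\Delta^{t/2}=\theta_{2N}\Delta^{t/2},\qquad \Lambda_1\Delta^{t/2}=((N+1)t-1)\Big(\sum x_j\Big)\Delta^{t/2}.$$
So for $N=p-1$, the function $\Delta^{t/2}$ lies in $\mathcal S_N$, and $v$ kills it. If $v$ is onto for $N$, then applying $\ell_1$ shows that it is onto for $N-1$. Hence $v$ is not bijective for any $N\ge p-1$.

Let $\mathbf S,\mathbf W,\mathbf W^*$ be the modules of germs at $t=1/p$ of holomorphic families in $\mathcal S_N,W,W^*$. Both $v:\mathbf S\to\mathbf W^*$ and $\gamma:\mathbf W\to\mathbf W^*$ are injective, and $v$ is not onto.

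Let $\alpha_0=\{\{1,2\},\{3,4\},\dots\}$. Since $\delta$ is a unit, $\alpha_0$ generates $\mathbf W$. Since $\ell_1$ is onto for every $N$, there is $F\in\mathbf S$ with $v(F)(\alpha_0)=1$. Then $v(e_1e_3\cdots e_{2N-1}F)=\gamma(\alpha_0)$. Therefore
$$\gamma(\mathbf W)\subset v(\mathbf S)\subsetneq\mathbf W^*.$$

The complex dimension of $\mathbf W^*/\gamma(\mathbf W)$ is the order of vanishing of $\det\gamma$. By (T3) and (T2), this is
$$\sum_{a\ge1}\big(d(2N,2ap-2)-d(2N,2ap)\big)=\dim D^{2N}_{2p-2}.$$
This quotient maps onto the cokernel of $\gamma$ at $t=1/p$, which is the dual of $D^{2N}_{2p-2}$. By dimension, that map is an isomorphism. So the quotient is simple and is killed by $t-1/p$.

Hence $v(\mathbf S)=\gamma(\mathbf W)$. This gives $\mathbf S\cong\mathbf W$, and shows that $v^{-1}$ has a pole of order exactly one. ∎

## 7. Proof of Theorem 1

**Reduction to $k\le N$.** Choose $b<\min y_j$ and apply $\varphi(z)=-\varepsilon/(z-\xi-\varepsilon b)$. The points of $I$ go to the fixed positions $-1/(y_j-b)$. The other $2N-k$ points go to $\varepsilon y_l'$, where the $y'_l$ are distinct and analytic at $\varepsilon=0$. The covariance factor is $\varepsilon^{(2N-k)h-kh}$ times a nonvanishing analytic function.

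So the assertion for $k$ points follows from the assertion for $2N-k$ points, applied to a cyclic relabelling of $F$. A cluster of one point is trivial. We may thus assume $k=m\le N$.

**Faithfulness.** The $e_i$ with $i,i+1\in I$ generate a copy of $TL_k$, whose full twist is $\tau_I$. Since $k\le N$, some link pattern $\alpha$ has no arc inside $I$. Distinct diagrams of $TL_k$ send $\alpha$ to distinct link patterns, without creating loops. So $TL_k$ acts faithfully on $W$ and $W^*$, and hence on $\mathcal S_N$ by Theorem 2.

The minimal polynomial of $\tau_I$ on $\mathcal S_N$ is therefore that of $\tau_k$ in $TL_k$.

**No higher logarithms.** The central element $\tau_k$ acts on each indecomposable summand of the regular module by an endomorphism. By (T4), its Jordan blocks have size at most two. Thus $\mathcal N^2=0$ on $\mathcal S_N$. Lemma 7 now gives the stated expansion, and the coefficient of $\log\varepsilon$ is $\mathcal NF\in\mathcal S_N$.

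**The criterion.** A logarithm occurs if and only if $\tau_k$ is not a semisimple element of $TL_k$. If $k<q$, or if $q=2$ and $k$ is odd, then $TL_k$ is semisimple by (T1), and so are its central elements.

In the remaining cases put $g_i=\omega^{-2}e_i$ and $\zeta=e^{-2\pi\mathrm it}$, a primitive $q$-th root of unity. The relations become
$$g_i^2=-(1+\zeta)g_i,\qquad g_ig_{i\pm1}g_i=\zeta g_i,$$
together with commutation of distant generators. The twist $\tau_k$ is a scalar multiple of $((1+g_1)\cdots(1+g_{k-1}))^k$. The algebra and this element are defined over $\mathbb Q(\zeta)$. Whether its minimal polynomial has a repeated root is invariant under Galois conjugation. We may therefore replace $t$ by $1/q$.

At $t=1/q$ we have $\theta_s=\theta_{s'}$ whenever $s+s'=2q-2$. Take $(s,s')=(q-2,q)$ if $k\equiv q\pmod 2$, and $(s,s')=(q-3,q+1)$ otherwise. Our assumptions give $0\le s<s'\le k$. By Lemma 5, $\Lambda_0$ is not diagonalizable on $T_k$. By (5.1), neither is $\tau_k$. Since $T_k$ is a $TL_k$-module, $\tau_k$ is not a semisimple element. ∎

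## 8. Proof of Theorem 3

Here $t>0$, $2t\notin\mathbb Z$ and $\delta\ne0$. Since $q'\ge2$, part 2 of Theorem 2 applies for every $N$.

**Lemma 11.** *Let $F\in T_n$, and let $P|h\rangle$ be singular of level $l$. Then, for $i\ne j$,*
$$\mathcal D_i\,P^{(j)}F=\frac l{(x_i-x_j)^2}\,P^{(j)}F.$$

*Proof.* By translation invariance set $x_j=0$, and write $y=x_i$. Let $\mathcal D'$ be the operator $\mathcal D_i$ for the remaining $n-1$ points. In these variables $\mathcal L_{-a}=\rho(-z^{1-a})$. These operators satisfy the commutation relations of the $L_{-a}$. So $\Phi(P|h\rangle)=P^{(j)}F$, for arbitrary $P$, defines a linear map on $M$. We claim that
$$\mathcal D'\Phi(w)=\sum_{m\ge-1}y^{-m-2}\Phi(L_mw)\qquad(w\in M).\tag{8.1}$$

For $w=|h\rangle$ this is $\mathcal D_iF=0$. For $a\ge1$, identity (3.1) reads
$$[\mathcal D',\mathcal L_{-a}]=2(a-1)y^{-a}\mathcal D'+\sum_{m=-a-1}^{-2}(m+2a)y^{-m-a-2}\mathcal L_m+\frac c{12}(a^3-a)y^{-a-2}.$$
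Also $[\mathcal L_{-a},y^{-m-2}]=(m+2)y^{-m-a-2}$. If (8.1) holds for $w$, then
$$\begin{aligned}\mathcal D'\Phi(L_{-a}w)={}&\sum_{m\ge-1}y^{-m-2}\Phi(L_{-a}L_mw)\\&+\sum_{m\ge-a-1}(m+2a)y^{-m-a-2}\Phi(L_mw)+\frac c{12}(a^3-a)y^{-a-2}\Phi(w).\end{aligned}$$
The second line equals $\sum_{m\ge-1}y^{-m-2}\Phi([L_m,L_{-a}]w)$. This proves (8.1) by induction. For singular $w$ only the terms $m=-1,0$ remain, and they give the lemma. ∎

### Every $\mathcal F_\beta$ lies in $\mathcal R_N$

The equations defining $\mathcal R_N$ have rational coefficients and are permuted by permutations of the points. So $\mathcal R_N$ is a $TL_{2N}$-submodule. Since $\alpha_0$ generates $W$, it suffices to treat $F_N:=\mathcal F_{\alpha_0}$. Let $P|h\rangle$ be singular of level $l\ge1$, and put $g=P^{(j)}F_N$. We show $g=0$ by induction on $N$.

For $N=1$, $g$ is a multiple of $(x_2-x_1)^{-2h-l}$. Lemma 11 gives $(\chi(-2h-l)-l)\,g=0$. The factor equals $l(l+t-1)/t\ne0$, so $g=0$.

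For $N\ge2$, choose an odd $i$ with $j\notin\{i,i+1\}$. The definition of $\gamma$ gives $e_iF_N=\delta F_N$ and $\ell_iF_N=\delta F_{N-1}$. The first identity shows that $F_N$ is $\varepsilon^{-2h}$ times a function holomorphic at $\varepsilon=x_{i+1}-x_i=0$.

By the restriction rule, $g$ has the same form. Its coefficient of $\varepsilon^{-2h}$ is $\delta P^{(j)}F_{N-1}$, after relabelling, and this vanishes by induction. If $g\neq0$, then Lemma 11 and (4.3) force its lowest exponent to be a root of $\chi$ in $-2h+\mathbb Z_{\ge1}$. There is no such root, because $2t\notin\mathbb Z$. Hence $g=0$.

### The converse

Let $\mathcal R'=\{F\in\mathcal S_N:P_*^{(1)}F=0\}$. We have shown
$$0\ne\operatorname{span}\{\mathcal F_\beta\}\subset\mathcal R_N\subset\mathcal R'\subset\mathcal S_N.$$
If $N\le q-2$, then $\gamma$ is invertible by (T3), and all these spaces coincide. So let $N\ge q-1$.

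All these spaces are stable under the copy of $TL_{2N-1}$ generated by $e_2,\dots,e_{2N-1}$. Over this algebra $W\cong W_1^{2N-1}$, the arc at the first point being the defect. By (T2), $\mathcal S_N\cong W^*$ has length at most two over it. It therefore suffices to prove $\mathcal R'\ne\mathcal S_N$.

Suppose that $P_*^{(1)}$ kills $\mathcal S_N$. The surjection $\ell_{2N-1}$ commutes with $P_*^{(1)}$ by the restriction rule. So we may descend to $N=q-1\ge2$.

Let $\Pi$ be the connectivity weight of the pattern that joins each $i$ to $2N+1-i$. Then $\ell_i\Pi=0$ for $i\neq N$. Apply Lemma 9 to the intervals $\{1,\dots,N\}$ and $\{N+1,\dots,2N\}$. With $I=\{2,\dots,N\}$ and $J=\{N+1,\dots,2N\}$, it shows that $\Delta_I^{-t/2}\Delta_J^{-t/2}\Pi$ has a restriction $f(x_1,\xi,\eta)\not\equiv0$ to $x_I=\xi$, $x_J=\eta$.

By the restriction rule, $f$ satisfies the Ward identities and $P_*^{(1)}f=0$, with weights $h,\theta_{q-2},\theta_{q-1}$ at its three points. The Ward identities give
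$$f(0,\xi,\eta)=C\,\xi^{\theta_{q-1}-h-\theta_{q-2}}\,\eta^{\theta_{q-2}-h-\theta_{q-1}}\,(\eta-\xi)^{h-\theta_{q-2}-\theta_{q-1}},\qquad C\neq0.$$
Take the leading coefficient of $P_*^{(1)}f=0$ as $\eta\to\infty$. The terms of $\mathcal L_{-a}$ that involve $\eta$ lower its power, so they drop out. By (FF),
$$h_{1,q}=h_{1+i,\,q-1+j}$$
for some integers $i,j$ with
$$|i|\le q'-2,\quad i\equiv q'\pmod 2,\qquad |j|\le q-3,\quad j\equiv q-1\pmod 2.$$

This equality means
$$1+i-q'+(1-j)\,q'/q=\pm(1-q').$$
Hence $q\mid1-j$. As $|1-j|\le q-2$, we get $j=1$, so $q$ is even. Then $i=0$ or $i=2q'-2$. The second value is out of range, so $i=0$ and $q'$ is even. This contradicts the coprimality of $q$ and $q'$. ∎
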